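\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\newcommand{\asl}[1]{\widehat{\mathfrak{sl}(#1)}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\title{A short proof of the presentations of the principal subspaces
of the standard $\asl{3}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Sadowski's presentations of the
principal subspaces of all the standard $\asl{3}$-modules. We treat all
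extremal vectors of a fermionic Fock space together, and the theorem then
follows by induction from a filtration with at most three steps. One
further lemma extends the proof to $\asl{n}$, where the presentations were
conjectured by Sadowski.
\end{abstract}

\section{Introduction}

Feigin and Stoyanovsky \cite{FS} attached to each standard module for an
affine Lie algebra its principal subspace, and found the sum sides of the
Rogers--Ramanujan and Gordon--Andrews identities among the graded
dimensions of these spaces. Georgiev \cite{G} constructed quasi-particle
bases for a family of principal subspaces in type $A$. Capparelli, Lepowsky
and Milas \cite{CLM} obtained recursions for graded dimensions from exact
sequences, whose exactness depends on a presentation of the principal
subspaces by generators and relations.

Presentations can be derived from quasi-particle bases for those highest
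weights for which such bases are available (see, for example, \cite{BK}).
Calinescu, Lepowsky and Milas proved them without bases, for $\asl{2}$ at
all levels \cite{CalLM1} and for types $A$, $D$, $E$ at level one
\cite{CalLM2}. Sadowski \cite{S} proved them for all standard
$\asl{3}$-modules, including the cases conjectured in \cite{C}. His proof
eliminates four classes of highest weights in turn, the last by three
nested inductions. Earlier, Feigin, Feigin, Jimbo, Miwa and Mukhin
\cite{FFJMM} had studied two five-parameter families of modules given by
generators and relations. They identified these with vertex operator
realizations, in certain parameter ranges, by matching upper and lower
recursive bounds on characters. Up to a shift of modes, the relations below
are those of their module $U^{k,k}_{k_0+k_2,\,k_0+k_1,\,k_0}$.

Here is the result. Let $\mathfrak{n}\subset\mathfrak{sl}(3)$ be spanned by
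the positive root vectors, and let
$\nb=\mathfrak{n}\otimes\C[t,t^{-1}]$ and $U=U(\nb)$. Let $v_\Lambda$ be a
highest weight vector of the standard module $L(\Lambda)$, where
$\Lambda=k_0\Lambda_0+k_1\Lambda_1+k_2\Lambda_2$ has level
$k=k_0+k_1+k_2$. The principal subspace $W(\Lambda)$ is the image of the
map $f_\Lambda:U\to L(\Lambda)$, $a\mapsto av_\Lambda$. Sadowski's theorem
states that
\[
\Ker f_\Lambda=I_{k\Lambda_0}+Ux_{\alpha_1}(-1)^{k_0+k_2+1}
+Ux_{\alpha_2}(-1)^{k_0+k_1+1}+Ux_{\alpha_1+\alpha_2}(-1)^{k_0+1},
\]
where the left ideal $I_{k\Lambda_0}$ is generated by
$\mathfrak{n}\otimes\C[t]$ and the coefficients of
$\big(\sum_{m<0}x_{\alpha_i}(m)z^{-m-1}\big)^{k+1}$, $i=1,2$.

The proof becomes short once the statement is enlarged. In a fermionic Fock
space the highest weight vectors belong to a family of extremal vectors
$v_\mu$, $\mu\in\Z^3$, and we determine the annihilators of all of them. A
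single fermion mode commutes with $\nb$, sends $v_\mu$ to
$\pm v_{\mu+(1,0,0)}$, and kills every $v_\nu$ with $\nu_1>\mu_1$. On the
other side, the module defined by the expected relations for $v_\mu$ has a
filtration with two or three steps, whose generators again satisfy
relations from the same family. The fermion modes separate these steps, and
induction finishes the proof. No bases or characters are needed, and all
highest weights are treated alike. Apart from the
Poincar\'e--Birkhoff--Witt theorem, we use only the two textbook facts
stated in Section 2.

Several ingredients have earlier sources. Induction on charge, for all
weights at once, is the method of \cite{CalLM1}, \cite{CalLM2} and
\cite{S}. Our fermion mode does the work done there, and in \cite{G}, by a
coefficient of an intertwining operator. The exponents in our relations are
those in the presentation of Demazure modules due to Joseph \cite{J} and
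Mathieu \cite{M}, although we do not use their theorem. The filtration is
modeled on Watanabe's proof \cite{W} of a presentation of the
Kra\'skiewicz--Pragacz modules; related subquotients occur in \cite{FFJMM}.
Lemma \ref{heis}, which we reprove, is in both of these papers.

Section 2 sets up the Fock space. Section 3 defines the relations and
constructs the filtration, and Section 4 proves the theorem. Only Lemma
\ref{ladder3} depends on the rank. In Section 5, which is not needed for
$\asl{3}$, we prove that lemma in every rank and so obtain the conjecture
in Section 5 of \cite{S}.

\section{Preliminaries}

Fix positive integers $n$ and $k$. Let $E_{ij}$ be the $n\times n$ matrix
units, $\mathfrak{n}$ the span of those with $i<j$,
$\nb=\mathfrak{n}\otimes\C[t,t^{-1}]$ and $U=U(\nb)$. For $i\neq j$ put
\[
x_{ij}(m)=E_{ij}\otimes t^m,\qquad
x_{ij}(z)=\sum_{m\in\Z}x_{ij}(m)z^{-m-1}.
\]
For $n=3$, the root vectors $x_{\alpha_1}$, $x_{\alpha_2}$,
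$x_{\alpha_1+\alpha_2}$ are $x_{12}$, $x_{23}$, $x_{13}$. Let
$\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$. We grade $U$
by giving $x_{ij}(m)$ the {\em charge} $\epsilon_i-\epsilon_j$ and the
{\em total charge} $j-i$. We write $d_+=\max(d,0)$.

Consider the Clifford algebra with generators $\psi_{i,s},\psi^*_{i,s}$
($1\le i\le n$, $s\in\Z$), in which all anticommutators of generators
vanish except $\psi_{i,s}\psi^*_{i,s}+\psi^*_{i,s}\psi_{i,s}=1$. Its Fock
space $\F$ has a basis indexed by the sets of pairs $(i,s)$ that contain
all pairs with $s\ll0$ and none with $s\gg0$. Up to sign, $\psi_{i,s}$
inserts the pair $(i,s)$ and $\psi^*_{i,s}$ removes it, the result being
$0$ when this is impossible. For $\mu\in\Z^n$, let $v_\mu$ be the basis
vector indexed by $\{(i,s):s\le\mu_i\}$. For each $\mu$, the space $\F$ is
the unique Clifford module generated by a nonzero vector, namely $v_\mu$,
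killed by the $\psi_{i,s}$ with $s\le\mu_i$ and the $\psi^*_{i,s}$ with
$s>\mu_i$. It is $\Z^n$-graded, with $\psi_{i,s}$ and $\psi^*_{i,s}$ of
degrees $\epsilon_i$ and $-\epsilon_i$.

The first fact we use is that the operators
\begin{equation}\label{action}
x_{ij}(m)=\sum_{s\in\Z}\psi_{i,s-mk}\,\psi^*_{j,s}\qquad(i\ne j)
\end{equation}
generate a level $k$ action of $\asl{n}$ on $\F$. For $k=1$ this is the
wedge representation (\cite{KP}; \cite[Lecture 9]{KR}). In general it is
the sum of $k$ commuting copies of that action, one for each class of $s$
modulo $k$. Each class contributes to $x_{ij}(z)$ a product of two
anticommuting fermion fields, which has square zero. Hence
\begin{equation}\label{nilp}
x_{ij}(z)^{k+1}=0 .
\end{equation}

For $i\neq j$ define
\[
d^\mu_{ij}(m)=\mu_j-\mu_i-mk .
\]
The summands in (\ref{action}) commute and have square zero, and those that
do not kill $v_\mu$ are the ones with $\mu_i+mk<s\le\mu_j$. So, with
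$d=d^\mu_{ij}(m)$,
\begin{equation}\label{extremal}
x_{ij}(m)^{d_++1}v_\mu=0,\qquad
x_{ij}(m)^{d}v_\mu=\pm\, d!\,v_{\mu+d(\epsilon_i-\epsilon_j)}
\quad\text{if }d\ge0 .
\end{equation}
No $\psi^*_{1,s}$ occurs in the action of $\nb$. Therefore {\em every
$\psi_{1,s}$ commutes with $U$}. Moreover,
\begin{equation}\label{psi}
\psi_{1,r+1}\,v_\mu=
\begin{cases}\pm v_{\mu+\epsilon_1}&\text{if }\mu_1=r,\\
0&\text{if }\mu_1>r.\end{cases}
\end{equation}

Let $n\ge2$, and let $\Lambda=\sum_{i=0}^{n-1}k_i\Lambda_i$ be dominant
integral of level $k$. The second fact we use is that a nonzero vector of
weight $\Lambda$ killed by all $e_i$ and $f_i^{k_i+1}$ generates a copy of
$L(\Lambda)$ \cite[Corollary 10.4]{K}. Here $e_0=x_{n1}(1)$,
$f_0=x_{1n}(-1)$, and $e_i=x_{i,i+1}(0)$, $f_i=x_{i+1,i}(0)$ for $i>0$.
Choose $\mu$ with
\begin{equation}\label{mu}
\mu_i-\mu_{i+1}=k_i\qquad(1\le i<n).
\end{equation}
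Then $e_iv_\mu=f_i^{k_i+1}v_\mu=0$ by (\ref{extremal}), and
$e_if_iv_\mu=k_iv_\mu$ by (\ref{action}), for $0\le i<n$. We may thus take
$L(\Lambda)\subset\F$ and $v_\Lambda=v_\mu$.

\section{Principal subspaces, relations, and filtrations}

The principal subspace of $L(\Lambda)$ is $W(\Lambda)=Uv_\Lambda$, and
$f_\Lambda:U\to W(\Lambda)$ is the map $a\mapsto av_\Lambda$. Let
$I_\Lambda$ be the left ideal of $U$ generated by
$\mathfrak{n}\otimes\C[t]$, the elements
\[
R^i_r=\sum_{\substack{m_1+\dots+m_{k+1}=-r\\ m_1,\dots,m_{k+1}\le-1}}
x_{i,i+1}(m_1)\cdots x_{i,i+1}(m_{k+1})\qquad(1\le i<n,\ r\ge k+1),
\]
and the elements $x_{ij}(-1)^{k+1-(k_i+\dots+k_{j-1})}$ for $i<j$. For
$n=3$ this is the ideal displayed in the Introduction.

An $\nb$-module is {\em restricted} if each vector is killed by all
$x_{ij}(m)$ with $m\gg0$. It suffices to check this on generators, since
such vectors form a submodule. We say that an $\nb$-module has {\em level
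$k$} if it is restricted and (\ref{nilp}) holds on it for all $i<j$. The
module $\F$ has level $k$, and the property passes to subquotients.

Let $v$ be a vector in a module of level $k$, let $x=x_{ij}$, and let
$0\le p\le k$. If $x(m')v=0$ for all $m'>m$ and $x(m)^{p+1}v=0$, then
\begin{equation}\label{lowest}
x(m-1)^{k-p+1}x(m)^pv=0 .
\end{equation}
Indeed, expand $x(z)^{k+1}v$ in the modes $x(m')$, $m'\le m$. In the
coefficient containing this monomial, every other monomial is divisible by
$x(m)^{p+1}$.

\begin{definition}
A vector $v$ in a module of level $k$ has {\em type} $\mu\in\Z^n$ if
\begin{equation}\label{type}
x_{ij}(m)^{d_++1}v=0\qquad\text{whenever $i<j$ and }d=d^\mu_{ij}(m)<k .
\end{equation}
\end{definition}

The equation in (\ref{type}) then holds for $d=k$ too, by (\ref{lowest})
with $p=0$. Directly from the definition, a vector $w$ of type $\nu$ also
has type $\nu+\epsilon_1$ provided that
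\begin{equation}\label{raise}
x_{1l}(m)^{d}w=0\qquad\text{whenever }0<d=d^\nu_{1l}(m)\le k .
\end{equation}
This is one condition for each $l>1$.

Divide $U$ by the left ideal generated by the powers in (\ref{type}), and
divide the resulting restricted module by the submodule generated by the
images of the coefficients of all $x_{ij}(z)^{k+1}$. We obtain a
charge-graded module $M(\mu)=Uu_\mu$ of level $k$, whose generator $u_\mu$
is universal among vectors of type $\mu$. Thus $au_\mu=0$ if and only if
$a$ kills every vector of type $\mu$. By (\ref{extremal}), $v_\mu$ has type
$\mu$, so there is a homomorphism
\[
\pi:M(\mu)\to\F,\qquad u_\mu\mapsto v_\mu .
\]

\begin{lemma}\label{quotient}
The module $U/I_\Lambda$ has level $k$, and its generator $\bar1$ has type
$\mu$, for $\mu$ as in {\rm(\ref{mu})}.
\end{lemma}

\begin{proof}
The inequality $d^\mu_{ij}(m)<k$ forces $m\ge-1$, so the powers in
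(\ref{type}) are among the generators of $I_\Lambda$. In particular the
module is restricted.

Fix $i<n$. The $E_{ab}$ with $a\le i<b$ span an abelian ideal
$\mathfrak{a}$ of $\mathfrak{n}$. Substituting $x_{ab}(z)$ for $E_{ab}$ in
$g\in S(\mathfrak{a})$ gives a series of operators $g(z)$ with
\[
[y\otimes t^m,g(z)]=z^m\,((\ad y)g)(z)\qquad(y\in\mathfrak{n}).
\]
Let $R\subset S(\mathfrak{a})$ be the $\mathfrak{n}$-submodule generated by
$E_{i,i+1}^{k+1}$. The relations $R^i_r$ give
$x_{i,i+1}(z)^{k+1}\bar1=0$. As $\mathfrak{n}\bar1=0$, it follows that
$g(z)\bar1=0$ for all $g\in R$. By the same commutator formula the common
kernel of these $g(z)$ is a submodule, so it is all of $U/I_\Lambda$.
Finally, for $j>i+1$ the element
$(\ad E_{i+1,j})^{k+1}E_{i,i+1}^{k+1}$ of $R$ is a nonzero multiple of
$E_{ij}^{k+1}$.
\end{proof}

If $X$ and $Y$ are operators commuting with $Z=[X,Y]$, then
\begin{equation}\label{order}
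X^aY^b=\sum_{s=0}^{\min(a,b)}s!\binom as\binom bs\,Y^{b-s}Z^sX^{a-s}.
\end{equation}
The same holds with $(Y,X,-Z)$ in place of $(X,Y,Z)$.

\begin{lemma}\label{heis}
For such operators, if $X^{p+1}v=Y^{q+1}v=0$ with $p,q\ge0$, then
$X^aZ^bv=Y^aZ^bv=0$ whenever $a+b>p+q$.
\end{lemma}

\begin{proof}
We have $X^{a+b}Y^sv=0$ for all $s$: this is clear for $s>q$ and follows
from (\ref{order}) for $s\le q$. So $v$ is killed by $(\ad Y)^b(X^{a+b})$,
which is a nonzero multiple of $X^aZ^b$. The other assertion is symmetric.
\end{proof}

The next lemma is the analogue, for an arbitrary vector of type $\mu$, of
the second formula in (\ref{extremal}).

\begin{lemma}\label{swap}
Let $v$ have type $\mu$, let $j>1$, and suppose that $p=\mu_j-\mu_1$
satisfies $0<p\le k$. Suppose also that no $d^\mu_{1l}(m)$ with $1<l<j$,
$m\in\Z$, lies in $(0,p]$. Then $w=x_{1j}(0)^pv$ has type $\nu$, where
$\nu$ is $\mu$ with its first and $j$th entries exchanged.
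\end{lemma}

\begin{proof}
Root vectors involving neither of the indices $1,j$ commute with
$x_{1j}(0)$, and their conditions are unchanged. The conditions on $x_{1j}$
are $x_{1j}(m)w=0$ for $m\ge0$, which is clear, and
$x_{1j}(-1)^{k-p+1}w=0$, which is (\ref{lowest}). For the remaining
conditions, fix $l\ne1,j$ and $m\in\Z$, and put $c=d^\mu_{1l}(m)$.

Suppose $l>j$. Take $X=x_{1j}(0)$, $Y=x_{jl}(m)$, $Z=x_{1l}(m)$, so that
$w=X^pv$ and $X^{p+1}v=0$. The numbers $d$ attached to $(Y,Z)$ are
$(c-p,c)$ for $\mu$ and $(c,c-p)$ for $\nu$. If $c-p<k$, then
$Y^{(c-p)_++1}v=0$, and Lemma \ref{heis} gives $Z^{(c-p)_++1}w=0$. If
$c<k$, use (\ref{order}) to write $Y^{c_++1}w$ as a combination of the
vectors
\[
X^{p-s}Z^sY^{c_++1-s}v,\qquad 0\le s\le\min(p,c_++1).
\]
These all vanish: either $s=c_++1$ and $Z^sv=0$, or the exponent of $Y$ is
at least $\max(1,c-p+1)=(c-p)_++1$.

Suppose $1<l<j$. Take $X=x_{1l}(m)$, $Y=x_{lj}(-m)$, $Z=x_{1j}(0)$, so that
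$w=Z^pv$. The numbers $d$ attached to $(X,Y)$ are $(c,p-c)$ for $\mu$ and
$(c-p,-c)$ for $\nu$. By hypothesis none of $c$, $c\pm k$ lies in $(0,p]$.
\begin{itemize}
\item If $c\le0$, then $X$ kills $v$ and hence $w$. If moreover $-c<k$,
then $c+k>p$, so $Y^{p-c+1}v=0$. Lemma \ref{heis} gives $Y^{-c+1}w=0$.
\item If $c>p$, then $Y$ kills $v$ and hence $w$. If moreover $c-p<k$, then
$c\le k$, so $X^{c+1}v=0$. Lemma \ref{heis} gives $X^{c-p+1}w=0$.\qedhere
\end{itemize}
\end{proof}

Before constructing the filtration we normalize $\mu$. Let $\eta\in\Z^n$
have all its entries congruent modulo $k$. The translation
$(i,s)\mapsto(i,s+\eta_i)$ of the Clifford generators is implemented by a
linear automorphism of $\F$. This sends $v_\mu$ to $\pm v_{\mu+\eta}$ and
transforms the action of $\nb$ by the automorphism
\[
\tau:x_{ij}(m)\mapsto x_{ij}\big(m+(\eta_j-\eta_i)/k\big).
\]
The map $\tau$ preserves charge, multiplies each $x_{ij}(z)$ by a power of
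$z$, and carries the relations (\ref{type}) for $\mu$ to those for
$\mu+\eta$. Hence, for $a\in U$ and every $\mu$,
\begin{equation}\label{translate}
av_\mu=0\iff\tau(a)v_{\mu+\eta}=0,\qquad
au_\mu=0\iff\tau(a)u_{\mu+\eta}=0 .
\end{equation}
By such a translation any $\mu$ can be made {\em reduced}, meaning that
$\mu_1=0$ and $0<\mu_j\le k$ for $j>1$.

\begin{definition}
A {\em ladder} for $\mu$ consists of monomials $b_0=1,b_1,\dots,b_N$ in the
$x_{1j}(0)$, with $N\ge1$, and elements $\nu^0=\mu,\nu^1,\dots,\nu^N$ of
$\Z^n$ with strictly increasing first entries, such that for every vector
$v$ of type $\mu$:
\begin{itemize}
\item[(i)] $b_sv$ has type $\nu^s$, and $b_sv_\mu$ is a nonzero multiple of
$v_{\nu^s}$;
\item[(ii)] for $s<N$, the image of $b_sv$ modulo $\sum_{r>s}Ub_rv$ has
type $\nu^s+\epsilon_1$.
\end{itemize}
\end{definition}

By (i), the monomials $b_1,\dots,b_N$ have positive total charge.

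\begin{lemma}\label{ladder3}
For $n=2$ and $n=3$, every reduced $\mu$ has a ladder.
\end{lemma}

\begin{proof}
Put $X=x_{12}(0)$ and, if $n=3$, $Y=x_{23}(0)$ and $Z=x_{13}(0)$. The
ladders are as follows.
\[
\begin{array}{l|l|l}
\mu & b_0,\dots,b_N & \nu^0,\dots,\nu^N\\ \hline
(0,p) & 1,\ X^p & (0,p),\ (p,0)\\
(0,p,q),\ p\le q & 1,\ X^p & (0,p,q),\ (p,0,q)\\
(0,p,q),\ p>q & 1,\ Z^q,\ X^p & (0,p,q),\ (q,p,0),\ (p,0,q)
\end{array}
\]
Property (i) follows from Lemma \ref{swap} and (\ref{extremal}). For (ii)
we check (\ref{raise}) for the image $w$ of $b_sv$.

For $s=0$ we need $X^pw=0$ and, if $n=3$, $Z^qw=0$. These hold by
construction, except for $Z^qw=0$ in the second row. There it follows from
$X^pw=Y^{q-p+1}w=0$ by Lemma \ref{heis}.

There remains $s=1$ in the third row, where we need $X^{p-q}w=0$ and
$x_{13}(-1)^{k-q}w=0$. Since $Yv=0$, the vector $Y^qX^pv$ is a nonzero
multiple of $X^{p-q}Z^qv$, which gives the first equation. Since $w$ has
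type $(q,p,0)$, we have $x_{23}(-1)^{k-p+1}w=0$. Lemma \ref{heis}, applied
to $X$ and $x_{23}(-1)$, now gives the second.
\end{proof}

\section{Proof of the main result}

\begin{theorem}\label{main}
Let $n=3$. For every dominant integral weight
$\Lambda=k_0\Lambda_0+k_1\Lambda_1+k_2\Lambda_2$, we have
$\Ker f_\Lambda=I_\Lambda$.
\end{theorem}

At level $0$ both sides are the augmentation ideal of $U$, so we continue
to assume $k\ge1$. We first show that $\pi$ is injective for every $\mu$.

\begin{proposition}\label{inj}
Let $n\le3$, $\mu\in\Z^n$ and $a\in U$. If $av_\mu=0$, then $au_\mu=0$.
\end{proposition}

\begin{proof}
We may assume that $a$ is homogeneous in charge. We use induction on $n$,
the case $n=1$ being trivial, and then on the total charge of $a$, for all
$\mu$ at once.

By homogeneity and the Poincar\'e--Birkhoff--Witt theorem, either $a$
involves only the $x_{ij}(m)$ with $i>1$, or
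$a\in\sum_{j,m}Ux_{1j}(m)$. The first case is the statement for $n-1$ and
$(\mu_2,\dots,\mu_n)$, because the fermions with $i>1$ generate from
$v_\mu$ a copy of their own Fock space.

In the second case $au_{\mu+l\epsilon_1}=0$ for large $l$, since any given
$x_{1j}(m)$ kills $u_{\mu+l\epsilon_1}$ for large $l$. Also
$av_{\mu+l\epsilon_1}=0$ for all $l\ge0$, by (\ref{psi}). By descending
induction on $l$, it is enough to prove $au_\mu=0$ under the further
assumption that $au_{\mu+\epsilon_1}=0$. By (\ref{translate}) we may also
assume that $\mu$ is reduced.

Choose a ladder for $\mu$, and put
\[
F_s=\sum_{r\ge s}Ub_ru_\mu\subset M(\mu),\qquad F_{N+1}=0 .
\]
Modulo $F_1$ the vector $u_\mu$ has type $\mu+\epsilon_1$, so
$au_\mu\in F_1$. Suppose that $au_\mu\in F_s$ with $1\le s\le N$. Write
\[
au_\mu=\sum_{r\ge s}a_rb_ru_\mu ,
\]
where each $a_r$ is zero or homogeneous of smaller total charge than $a$.
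Applying $\pi$ gives
\[
\sum_{r\ge s}\gamma_r\,a_rv_{\nu^r}=0,\qquad\gamma_r\in\C^\times .
\]
If $s<N$, apply $\psi_{1,\nu^s_1+1}$. By (\ref{psi}) only the term $r=s$
survives, so $a_sv_{\nu^s+\epsilon_1}=0$. By induction $a_s$ kills every
vector of type $\nu^s+\epsilon_1$, and (ii) gives
$a_sb_su_\mu\in F_{s+1}$. If $s=N$, the equation says that
$a_Nv_{\nu^N}=0$, and induction and (i) give $a_Nb_Nu_\mu=0$. In both cases
$au_\mu\in F_{s+1}$. Hence $au_\mu\in F_{N+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mu$ as in (\ref{mu}), so that $v_\Lambda=v_\mu$. The generators of
$I_\Lambda$ kill $v_\mu$ by (\ref{nilp}) and (\ref{extremal}). Conversely,
if $av_\mu=0$, then $a$ kills every vector of type $\mu$, by Proposition
\ref{inj}. By Lemma \ref{quotient} it kills $\bar1\in U/I_\Lambda$, which
means that $a\in I_\Lambda$.
\end{proof}

\begin{remark}
The proof in \cite{S} stays among highest weight vectors, and in the
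general case it passes through the monomials
$x_{\alpha_1}(-1)^ax_{\alpha_1+\alpha_2}(-1)^b$ one at a time. Allowing
every $\mu$ lets us move directly from one extremal vector to the next.
This is why the length of our filtration is bounded independently of the
level.
\end{remark}

\section{The higher rank case}

The restriction $n\le3$ entered Section 4 only through Lemma
\ref{ladder3}. We now remove it. The choice of the $\nu^r$ below is
suggested by the fact that a nonempty intersection of a lower Bruhat
interval with a parabolic coset has a unique maximal element (see
\cite{Ma}); the proof does not use this fact.

\begin{lemma}\label{laddern}
For every $n\ge2$, every reduced $\mu$ has a ladder.
\end{lemma}

\begin{proof}
We index the ladder, in increasing order, by the set $S$ of those values
$\mu_i$ that are at most $\mu_2$. Write $y_j=x_{1j}(0)$, and for $r\in S$
put
\[
h_j(r)=\max\{\mu_i: i\le j,\ \mu_i\le r\},\qquad
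b_r=\prod_{j=2}^n y_j^{\,h_j(r)-h_{j-1}(r)} .
\]
Thus $h_1(r)=0$, $h_n(r)=r$, $b_0=1$ and $b_{\mu_2}=y_2^{\mu_2}$.

Apply the factors of $b_r$ to a vector $v$ of type $\mu$ in the order
$j=2,\dots,n$. We claim that each nontrivial factor exchanges the first and
$j$th entries of the type. By induction, the type just before the $j$th
factor has first entry $h_{j-1}(r)$ and differs from $\mu$ by a permutation
of the first $j-1$ entries. If the factor is nontrivial, then
$h_j(r)=\mu_j$, and none of $\mu_1,\dots,\mu_{j-1}$ lies in
$(h_{j-1}(r),h_j(r)]$. If also $j>2$, then $r<\mu_2$ and this interval is
contained in $(0,k)$, so none of them is congruent modulo $k$ to a point of
it. Hence Lemma \ref{swap} applies and proves the claim. Together with
(\ref{extremal}) this gives (i), where $\nu^r$ is a permutation of $\mu$
with first entry $r$, in which the entries greater than $r$ have not moved.

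For (ii), let $r<\mu_2$, let $\nu=\nu^r$, and let $w$ be the image of
$b_rv$ modulo the sum of the $Ub_{r'}v$ with $r'\in S$, $r'>r$. We prove
(\ref{raise}) by induction on $l$. Choose $m$ so that $c=\nu_l-mk$ lies in
$(r,r+k]$. We must show that $x_{1l}(m)^{c-r}w=0$.

Suppose that $r<\mu_i\le c$ for some $1<i<l$. Then $\nu_i=\mu_i$, so
$y_i^{\mu_i-r}w=0$ by induction, and $x_{il}(m)^{c-\mu_i+1}w=0$ because $w$
has type $\nu$. Lemma \ref{heis} gives the assertion.

Suppose that there is no such $i$. Then either $l=2$, or
$0<c<\mu_2\le k$. In both cases $m=0$ and $c=\nu_l=\mu_l\in S$. We have
$h_j(c)=h_j(r)$ for $j<l$, and $h_j(c)=c$ for $j\ge l$. Put
$h=h_{l-1}(r)=h_l(r)$ and $p_j=h_j(r)-h_{j-1}(r)$. Then
\[
b_c=y_l^{c-h}\prod_{1<j<l}y_j^{p_j},\qquad
b_r=\prod_{j>l}y_j^{p_j}\prod_{1<j<l}y_j^{p_j},\qquad
\sum_{j>l}p_j=r-h .
\]
If $j>l$ and $p_j>0$, then $\mu_j\le r<\mu_l$, so $x_{lj}(0)v=0$. Thus
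$x_{lj}(0)$ acts on $\C[y_2,\dots,y_n]v$ as $-y_j\,\partial/\partial y_l$.
Consequently $\prod_{j>l}x_{lj}(0)^{p_j}\,b_cv$ is a nonzero multiple of
$y_l^{c-r}b_rv$, and so $y_l^{c-r}w=0$.
\end{proof}

With Lemma \ref{laddern} in place of Lemma \ref{ladder3}, the proofs in
Section 4 apply unchanged to every $n$. This gives the presentations
conjectured in \cite[Section 5]{S}.

\begin{theorem}
For every $n\ge2$ and every dominant integral weight $\Lambda$ of
$\asl{n}$, we have $\Ker f_\Lambda=I_\Lambda$.
\end{theorem}

\end{document}
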